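\documentclass{amsart}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\mes}{\operatorname{mes}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The number of generators of $p$-adic wavelet bases]
{Single $p$-adic wavelets and the number of generators of wavelet bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how many functions are needed to generate a wavelet basis for
$L^2(\bQ_p)$ by dilations and true shifts. For every expansive dilation
and every set of coset representatives taken as shifts, all orthonormal
bases with one generator are found. There are none if $p$ is odd, and in
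this case a test function cannot generate such a basis with any set of
shifts whatever. On the other hand, one periodic function can generate a
Riesz basis with bounds arbitrarily close to $1$. For the standard shifts,
a Riesz basis with $r$ generators satisfying
$\int|x|_p^s|\psi(x)|^2dx<\infty$ exists if and only if $s<1$ or $p-1$
divides $r$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

On the real line one wavelet is always enough. X.~Dai, D.~Larson and
D.~Speegle~\cite{DLS} constructed an orthonormal basis with a single
generator for every expansive dilation. Such generators usually decay
slowly, and the work of P.~G.~Lemari\'e-Rieusset~\cite{Lem} and
P.~Auscher~\cite{Aus} ties well localized wavelets to multiresolution
analysis (MRA).

The first wavelet basis for $L^2(\bQ_p)$ is due to
S.~V.~Kozyrev~\cite{Koz}. It has $p-1$ generators, and its shifts form a
particular set $I_p$ of coset representatives for $\bQ_p/\bZ_p$. The
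MRA-based construction of A.~Yu.~Khrennikov, V.~M.~Shelkovich and
M.~Skopina~\cite{KSS} also gives $p-1$ generators. Non-orthogonal MRAs,
frames and Riesz bases were studied in~\cite{AES1},~\cite{AES2}.
J.~J.~Benedetto and R.~L.~Benedetto~\cite{BB} discussed shifts by an
arbitrary set of coset representatives. They pointed out that no such set
is a group, and that this obstructs the construction of other wavelets.
For this reason they replaced the shifts by different operators, for which
the method of wavelet sets works. It remained unclear {\em whether some
choice of true shifts allows a single wavelet, and what restricts the
number of generators}.

Two partial answers are known. S.~Evdokimov and M.~Skopina~\cite{ES} proved
that the number of generators of an orthonormal basis is divisible by $p-1$
if the generators are periodic, the dilation is $p^{-1}$ and the set of
shifts is $I_p$. If $|\widehat\psi|$ is a multiple of a characteristic
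function, the problem becomes one about spectral sets, which were described
by A.~Fan, S.~Fan, L.~Liao and R.~Shi~\cite{FFLS}.

In the present paper the single wavelet problem is solved for all sets of
coset representatives and all expansive dilations $a$, with no assumption
on the generator: an orthonormal basis exists only if $|a|_p=2$, and then
it is of Haar type (Theorem~\ref{t1}). For odd $p$ and test functions, the
set of shifts may be completely arbitrary (Theorem~\ref{t2}). For any coset
representatives, the number of generators is divisible by $|a|_p-1$ as soon
as they have a finite first moment (Theorem~\ref{t3}). Riesz bases behave
differently. With the standard shifts every number of generators occurs,
and we find the exact order of decay at which divisibility by $p-1$ becomes
necessary (Corollary~\ref{c1}).

Two ideas of~\cite{KSS} have analogs in the proofs. The first is that the zeros
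of a mask at roots of unity decide whether a Fourier transform is supported
in the unit disc, and that orthonormality then determines its modulus.
We use the latter step in Theorem~\ref{t1}.
We attach masks to the set of shifts, and here it is the
{\em absence} of zeros that confines $\widehat\psi$ to the unit disc.
The second idea is to read the splitting of the unit disc into $p$ smaller
discs as a refinement equation. We obtain a similar equation for a Fredholm index
instead of a function. Vanishing sums of roots of unity are used in a
similar way in~\cite{FFLS}.

Our notation mostly follows~\cite{VVZ}. We write
$B_n(y)=\{x:|x-y|_p\le p^n\}$, $\bZ_p=B_0(0)$ and $S_n=\{x:|x|_p=p^n\}$.
The sphere $S_n$ consists of $p-1$ discs of radius $p^{n-1}$, which we call
its {\em cells}. Discs of radius $1$ are called unit discs. The set $I_p$
consists of the fractions $k/p^n$, $0\le k<p^n$, $n\ge0$. The Haar measure
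is normalized by $\mes\bZ_p=1$, and $\one_E$ is the characteristic function
of $E$. We set $\chi(x)=e^{2\pi i\{x\}_p}$ and
$\widehat f(\xi)=\int\chi(\xi x)f(x)\,dx$. The space of locally constant
compactly supported functions (test functions) is denoted by $\cD$.
A function is $p^n$-periodic if and only if its Fourier transform is
supported in $B_n(0)$. The Hilbert--Schmidt norm is denoted by
$\|\cdot\|_{HS}$.

\section{Wavelet systems}
\label{s2}

Fix $a\in\bQ_p$ with $q:=|a|_p>1$, and set $b=a^{-1}$.

\begin{definition}
Let $\Lambda\subset\bQ_p$ and
$\Psi=(\psi^{(1)},\dots,\psi^{(r)})$, $\psi^{(\nu)}\in L^2(\bQ_p)$.
The {\em wavelet system} generated by $\Psi$ consists of the functions
$$
\psi^{(\nu)}_{j,\lambda}(x)=q^{j/2}\psi^{(\nu)}(a^jx-\lambda),
\qquad j\in\bZ,\quad\lambda\in\Lambda,\quad\nu=1,\dots,r.
$$
The set $\Lambda$ is a {\em transversal} if it has exactly one point in each
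unit disc. The system is {\em standard} if $a=p^{-1}$ and $\Lambda=I_p$.
\end{definition}

We write $|\Psi|^2=\sum_\nu|\psi^{(\nu)}|^2$ and omit $\nu$ when $r=1$.
The Fourier transform of $\psi^{(\nu)}_{j,\lambda}$ is
$$
h^{(\nu)}_{j,\lambda}(\xi)=q^{-j/2}\chi(b^j\lambda\xi)\,
\widehat\psi^{(\nu)}(b^j\xi).
$$
The {\em mask} of a finite set $\Lambda_0\subset\bQ_p$ is the trigonometric
polynomial $m(\xi)=\sum_{\lambda\in\Lambda_0}\chi(\lambda\xi)$. The following
property of masks is classical.

\begin{proposition}
\label{p1}
Let the mask $m$ of $\Lambda_0$ vanish at a point of $S_n$. Then for every
$x$ the discs $B_{-n}(x+lp^{n-1})$, $l=0,\dots,p-1$, contain equally many
points of $\Lambda_0$, and $m$ vanishes on the whole of $S_n$. In particular,
the mask of a nonempty finite subset of a transversal has no zeros
outside $\bZ_p$.
\end{proposition}

\begin{proof}
Let $m(\eta)=0$, $\eta\in S_n$. Choose $L\ge1$ such that
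$\{\lambda\eta\}_p=k_\lambda p^{-L}$ with integers $0\le k_\lambda<p^L$ for
all $\lambda\in\Lambda_0$. The polynomial $\sum_\lambda z^{k_\lambda}$
vanishes at $e^{2\pi i/p^L}$. Hence it is the product of the cyclotomic
polynomial $\sum_{l=0}^{p-1}z^{lp^{L-1}}$ and a polynomial of degree less
than $p^{L-1}$. So the number of $\lambda$ with $\lambda\eta\in y+\bZ_p$
does not change when $1/p$ is added to $y$. Dividing by $\eta$, we obtain
the first statement. The second follows because, for $\xi\in S_n$, the value
$\chi(\lambda\xi)$ depends only on $\lambda$ modulo $p^n\bZ_p$, and
$\sum_{l=0}^{p-1}\chi(lp^{n-1}\xi)=0$. If $n\ge1$, the $p$ discs lie in one
unit disc, which gives the last statement.
\end{proof}

In the rest of this section $\Lambda$ is a transversal, and $\Psi$ generates
an orthonormal basis for $L^2(\bQ_p)$. Set
$$
w_j(\xi)=\sum_{\nu}|\widehat\psi^{(\nu)}(b^j\xi)|^2,\qquad
\sigma=\sum_{j<0}w_j,\qquad \kappa=\int_{\bQ_p}\sigma\,d\xi=\frac r{q-1}.
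$$
The functions $q^{-j/2}\chi(b^j\lambda\xi)$, $\lambda\in\Lambda$, form an
orthonormal basis in $L^2$ of any disc of radius $q^j$. Therefore
\begin{equation}
\label{e1}
\sum_{\nu,\lambda}\big(f,h^{(\nu)}_{j,\lambda}\big)
\big(h^{(\nu)}_{j,\lambda},g\big)=\int_{\bQ_p}f\,\overline g\,w_j\,d\xi
\end{equation}
for bounded $f,g$ supported in one disc of radius $q^j$. This leads to the
analog of Calder\'on's formula.

\begin{proposition}
\label{p2}
$\sum_{j\in\bZ}w_j=1$ almost everywhere.
\end{proposition}

\begin{proof}
Let $K$ be a disc not containing $0$. For $n$ close to $-\infty$, split $K$
into discs $B$ of radius $q^n$. If $j<n$, the functions
$q^{-n/2}\chi(b^j\lambda\xi)$ are orthonormal on $B$, so that
$\sum_{\nu,\lambda}|(\one_B,h^{(\nu)}_{j,\lambda})|^2\le q^{n-j}\int_Bw_j$.
Write the Parseval equality for $\one_B$, use (\ref{e1}) for $j\ge n$, and
sum over $B$. Since the sets $b^jK$ are disjoint, we get
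$$
0\le\mes K-\sum_{j\ge n}\int_Kw_j\,d\xi
\le q^n\sum_{j<n}\int_{b^jK}w_0\,d\xi\le q^nr.
$$
Letting $n\to-\infty$, we see that $\sum_jw_j$ has mean value $1$ on every
such disc.
\end{proof}

\begin{proposition}
\label{p3}
The set $E=\{\xi\in\bZ_p:\sigma(\xi)>0\}$ has measure at most $\kappa$.
If $\mes E=\kappa$, then the functions
$\sigma^{-1/2}h^{(\nu)}_{j,\lambda}$, $j<0$, are orthonormal in $L^2(E)$.
\end{proposition}

\begin{proof}
By the Parseval equality, (\ref{e1}) and Proposition~\ref{p2},
$$
\sum_{j<0}\sum_{\nu,\lambda}\big|\big(f,h^{(\nu)}_{j,\lambda}\big)\big|^2
=\int_{\bZ_p}|f|^2\sigma\,d\xi
$$
for bounded $f$ supported in $\bZ_p$. The functions $\sigma^{1/2}f$ are
dense in $L^2(E)$. Hence $\sigma^{-1/2}h^{(\nu)}_{j,\lambda}$, $j<0$, is a
Parseval frame for $L^2(E)$, and its elements have norm at most $1$. The
norms do not depend on $\lambda$, and
$$
\mes E=\sum_{j<0}\int_E\frac{w_j}\sigma\,d\xi
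=\sum_{j<0}q^j\sum_\nu
\big\|\sigma^{-1/2}h^{(\nu)}_{j,\lambda}\big\|^2_{L^2(E)}\le\kappa.
$$
In the case of equality all the norms equal $1$, and a Parseval frame of
unit vectors is orthonormal.
\end{proof}

\section{Single orthonormal wavelets}
\label{s3}

We first show that shifts by a transversal cannot separate two sets of
positive measure lying in different unit discs. For $F\in L^2(\bZ_p)$ denote
by $\check F(x)=\int_{\bZ_p}F(\xi)\overline{\chi(x\xi)}\,d\xi$ its Fourier
coefficients. They depend only on the class of $x$ in the discrete group
$X=\bQ_p/\bZ_p$.

\begin{proposition}
\label{p4}
Let $\Lambda$ be a transversal, $\gamma\notin\bZ_p$, and let
$F,G\in L^2(\bZ_p)$ be nonnegative. If
\begin{equation}
\label{e2}
\sum_{\lambda\in\Lambda}\chi(\lambda\gamma)\,\check F(\lambda-t)\,
\overline{\check G(\lambda-t)}=0\qquad\text{for all }t\in\bQ_p,
\end{equation}
then $F=0$ or $G=0$ almost everywhere.
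\end{proposition}

\begin{proof}
Suppose not. The continuous function
$H(\eta)=\int_{\bZ_p}F(\xi+\eta)G(\xi)\,d\xi$ has a positive integral over
$\bZ_p$, and $\check H=\check F\,\overline{\check G}\in\ell^1(X)$. Choose a
disc $D=B_{-L}(\eta)\subset\bZ_p$ on which $H$ has no zeros. By Wiener's
lemma (see~\cite{Rud}), the reciprocal of a nonvanishing function on $\bZ_p$
with summable Fourier coefficients also has summable coefficients. Applying
it to $H\one_D+1-\one_D$, we find $V$ such that $\check V\in\ell^1(X)$ and
$VH=\one_D$. Thus
$$
\sum_{t\in X}\check V(t)\check H(x-t)
=p^{-L}\,\overline{\chi(x\eta)}\,\one_{B_L(0)}(x).
$$
Multiplying (\ref{e2}) by $\check V(t)$ and summing over $t\in X$, we see
that the mask of $\Lambda\cap B_L(0)$ vanishes at $\gamma-\eta\notin\bZ_p$.
This contradicts Proposition~\ref{p1}.
\end{proof}

\begin{theorem}
\label{t1}
Let $\Lambda$ be any transversal and $|a|_p>1$. A function
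$\psi\in L^2(\bQ_p)$ generates an orthonormal basis for $L^2(\bQ_p)$ if and
only if $|a|_p=2$ and $|\widehat\psi|=\one_{S_1}$ almost everywhere.
In particular, there is no such function when $p$ is odd.
\end{theorem}

\begin{proof}
If $q=2$, then $p=2$, the sphere $S_1$ is a unit disc, and the sets $a^jS_1$
partition $\bQ_2\setminus\{0\}$. This proves sufficiency.

Now let $\psi$ generate an orthonormal basis. By Proposition~\ref{p2},
$|\widehat\psi|\le1$. Let us show that {\em $\sigma>0$ almost everywhere on
$\bZ_p$}. Assume the contrary. For almost every $\xi\in\bZ_p$ with
$\sigma(\xi)=0$ there is a least $i\ge0$ such that
$\widehat\psi(b^i\xi)\ne0$, and then $\sigma(b^i\xi)=0$. Hence the set
$$
A=\{\xi\in\bZ_p:\ \sigma(\xi)=0,\ \widehat\psi(\xi)\ne0\}
$$
has positive measure. We prove by induction on $n\ge1$ that $\widehat\psi=0$
almost everywhere on $S_n$. Given $\gamma\in S_n$ and $t\in\bQ_p$, set
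$$
f(\xi)=\chi(t\xi)\widehat\psi(\xi)\one_A(\xi),\qquad
g(\xi)=\chi\big(t(\xi-\gamma)\big)\widehat\psi(\xi)\one_{B_0(\gamma)}(\xi).
$$
These functions have disjoint supports, so
$$
\sum_{j\in\bZ}\sum_{\lambda\in\Lambda}(f,h_{j,\lambda})(h_{j,\lambda},g)=0.
$$
The inner sum vanishes for every $j\ne0$. Indeed, if $j<0$, then
$h_{j,\lambda}=0$ on $A$. If $1<q^j<p^n$, then $h_{j,\lambda}=0$ on $S_n$ by
the inductive hypothesis. If $q^j\ge p^n$, we apply (\ref{e1}). So the sum
with $j=0$ vanishes too. This is equality (\ref{e2}) for
$F=|\widehat\psi|^2\one_A$ and $G=|\widehat\psi(\gamma+\cdot)|^2$. Since
$F\ne0$, Proposition~\ref{p4} gives $\widehat\psi=0$ on $B_0(\gamma)$, and
the induction is complete.

Thus $\widehat\psi$ is supported in $\bZ_p$. As in~\cite[\S3]{KSS}, the
orthonormality of the shifts now determines all Fourier coefficients of
$|\widehat\psi|^2$ and yields $|\widehat\psi|=1$ on $\bZ_p$. Then
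$\sum_jw_j=\infty$, contrary to Proposition~\ref{p2}.

So $E=\bZ_p$ up to a null set in Proposition~\ref{p3}, and
$1\le\kappa=1/(q-1)$. It follows that $q=p=2$ and $\mes E=\kappa$. Set
$\rho=w_{-1}/\sigma$ on $\bZ_2$. The second part of Proposition~\ref{p3},
with $j=-1$, gives
\begin{equation}
\label{e3}
\check\rho\big(a(\lambda-\lambda')\big)=0,\qquad
\lambda,\lambda'\in\Lambda,\quad\lambda\ne\lambda'.
\end{equation}
Let us check that for every $t\notin\bZ_2$ some difference
$\lambda-\lambda'$ lies in $t+2\bZ_2$. Denote by $\lambda(x)$ the point of
$\Lambda$ in $x+\bZ_2$. If the claim fails, then
$\lambda(x+t)-\lambda(x)\in t+1+2\bZ_2$ for all $x$. Let $|t|_2=2^k$, and sum
these inclusions over $x=0,t,\dots,(2^k-1)t$. We obtain
$0\in2^kt+2^k+2\bZ_2=1+2\bZ_2$, which is false.

Hence (\ref{e3}) shows that $\check\rho(y)=0$ for $|y|_2>2$, and so $\rho$
equals a constant $\rho_0\in[0,1]$ on $2\bZ_2$. Since
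$\sigma(b\xi)=\sigma(\xi)+w_{-1}(b\xi)$, we have
$$
\sigma(\xi)=(1-\rho_0)\sigma(b\xi)=\dots=(1-\rho_0)^k\sigma(b^k\xi),
\qquad\xi\in\bZ_2.
$$
Here $\sigma(\xi)>0$, and $\sigma(b^k\xi)\to1$ as $k\to\infty$ by
Proposition~\ref{p2}. Therefore $\rho_0=0$ and $\sigma=1$ on $\bZ_2$. As
$\int\sigma=1$, we conclude that $\sigma=\one_{\bZ_2}$ and
$|\widehat\psi(\xi)|^2=\sigma(b\xi)-\sigma(\xi)=\one_{S_1}(\xi)$.
\end{proof}

Next we drop all assumptions on $\Lambda$. Its masks may then have zeros
outside $\bZ_p$, but each zero restricts the distribution of
$|\widehat\psi|^2$.

\begin{proposition}
\label{p5}
Let $\widehat\phi$ be supported in $B_n(0)$, and let the shifts of $\phi$ by
a nonempty finite set $\Lambda_0$ be orthonormal. Suppose that the mask $m$
of $\Lambda_0$ vanishes on $S_n$. Then the integral of $|\widehat\phi|^2$
over $B_{n-1}(0)$ and over each cell of $S_n$ equals $1/p$. Moreover, there
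is a nonempty set $\Lambda_1\subset\Lambda_0$ whose mask equals $m/p$ on
$B_{n-1}(0)$, and such that the $\Lambda_1$-shifts of the function with
Fourier transform $\sqrt p\,\widehat\phi\,\one_{B_{n-1}(0)}$ are orthonormal.
\end{proposition}

\begin{proof}
The function $\phi$ is $p^n$-periodic, so the points of $\Lambda_0$ are
distinct modulo $p^n\bZ_p$. By Proposition~\ref{p1}, modulo $p^n\bZ_p$ the
set $\Lambda_0$ is a disjoint union of sets
$\{\lambda+lp^{n-1}:l=0,\dots,p-1\}$, where $\lambda$ runs over some
$\Lambda_1\subset\Lambda_0$. This gives the relation between the masks and
the equalities
$$
\int_{B_n(0)}|\widehat\phi(\xi)|^2\chi(lp^{n-1}\xi)\,d\xi=\delta_{l0},
\qquad l=0,\dots,p-1.
$$
They form a linear system for the $p$ integrals in question, and its only
solution is $(1/p,\dots,1/p)$. Finally, the last function of the statement
is $p^{-1/2}\sum_l\phi(\cdot-lp^{n-1})$, and its $\Lambda_1$-shifts are
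normalized sums over disjoint parts of an orthonormal system.
\end{proof}

\begin{theorem}
\label{t2}
Let $p$ be odd, $|a|_p>1$, and let $\Lambda$ be an arbitrary subset of
$\bQ_p$. Then no $\psi\in\cD$ generates an orthonormal basis for
$L^2(\bQ_p)$.
\end{theorem}

\begin{proof}
Suppose that $\psi$ generates such a basis. Let $\psi$ be supported in
$B_N(0)$ and $\widehat\psi$ in $B_M(0)$. The points of $\Lambda$ are distinct
modulo $p^M\bZ_p$, so the number $n_j$ of $\lambda\in\Lambda$ with
$|\lambda|_p\le q^j$ is finite. It is positive for large $j$.

Let $K$ be a disc of radius at least $1$ disjoint from $B_{M+N}(0)$. The
functions supported in $\bZ_p$ whose Fourier transforms are supported in $K$
form a space of dimension $\mes K$. If $q^j<p^N$, then $h_{j,\lambda}=0$ on
$K$. If $q^j\ge p^N$, then $\psi_{j,\lambda}$ is supported in $\bZ_p$ when
$|\lambda|_p\le q^j$, and outside $\bZ_p$ otherwise. Computing the trace of
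the projection onto our space in the wavelet basis, we get
\begin{equation}
\label{e4}
\mes K=\sum_{j\in\bZ}n_j\int_{b^jK}|\widehat\psi|^2\,d\xi.
\end{equation}

First take $K=a^kB_{-1}(1)$ with large $k$. Then (\ref{e4}) becomes
$1=\sum_jn_jq^{-j}\mu_{j-k}$, where $\mu_i$ is the mean value of
$|\widehat\psi|^2$ on $b^iB_{-1}(1)$. The sequence $\mu_i$ is bounded, equals
$0$ near $-\infty$, and equals $|\widehat\psi(0)|^2$ near $+\infty$. If
$\widehat\psi(0)\ne0$, then $\sum_{j\ge0}n_jq^{-j}<\infty$, and the sum
$\sum_jn_jq^{-j}\mu_{j-k}$ tends to $0$ as $k\to\infty$, which is impossible.
So $\widehat\psi$ vanishes near $0$, and its support meets only finitely many
spheres $S_{l_1},\dots,S_{l_s}$, where $l_1>\dots>l_s$.

Let $q=p^e$, and denote by $m_L$ the mask of $\Lambda\cap B_L(0)$. Fix
distinct nonzero $\xi,\xi'$. For large $L$ the discs $B_{-L}(\xi)$ and
$B_{-L}(\xi')$ are disjoint, and all the functions $\widehat\psi(b^j\cdot)$
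are constant on each of them. Expanding the scalar product of their
characteristic functions in the basis $\{h_{j,\lambda}\}$, we obtain
\begin{equation}
\label{e5}
\sum_{j\in\bZ}q^{-j}\,\overline{\widehat\psi(b^j\xi)}\,
\widehat\psi(b^j\xi')\,m_{L+ej}\big(b^j(\xi'-\xi)\big)=0,
\end{equation}
where only finitely many $j$ contribute. Take $\xi\in S_{l_i}$ and
$\xi'\in S_{l_s}$ such that $\widehat\psi(\xi)\widehat\psi(\xi')\ne0$ and
$\xi'-\xi\in S_{l_i}$. This is possible for every $i<s$. It is also possible
for $i=s$ if the support of $\widehat\psi$ meets two cells of $S_{l_s}$.
The terms of (\ref{e5}) with $j>0$ vanish because $\widehat\psi(b^j\xi')=0$.
If $j<0$ and $\widehat\psi(b^j\xi)\ne0$, then $b^j(\xi'-\xi)\in S_{l_{i'}}$
for some $i'<i$. By induction on $i$ and Proposition~\ref{p1}, for all large
$L$ the mask $m_L$ vanishes on $S_{l_1},\dots,S_{l_{s-1}}$, and in the case
of two cells also on $S_{l_s}$.

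Now apply Proposition~\ref{p5} successively with $n=l_1,\dots,l_{s-1}$,
starting from $\phi=\psi$ and $\Lambda_0=\Lambda\cap B_L(0)$. We see that for
$i<s$ the integrals of $|\widehat\psi|^2$ over the cells of $S_{l_i}$ are all
equal. If $m_L$ vanished on $S_{l_s}$, one more application would give
$\widehat\psi\ne0$ on $B_{l_s-1}(0)$, contrary to the choice of $l_s$.
Hence the support of $\widehat\psi$ meets exactly one cell $K_0$ of
$S_{l_s}$. Since $p$ is odd, this sphere has another cell $K_1$. For large
$k$ write (\ref{e4}) for $K=a^kK_0$ and for $K=a^kK_1$, and subtract. All the
terms with $j\ne k$ cancel, and we are left with
$n_k\int_{K_0}|\widehat\psi|^2=0$, a contradiction.
\end{proof}

Theorem~\ref{t1} assumes nothing about $\psi$, and Theorem~\ref{t2} assumes
nothing about $\Lambda$. We have not been able to remove both assumptions
at once.

\section{Localized wavelet bases}
\label{s4}

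We turn to systems with any number $r$ of generators, under the condition
\begin{equation}
\label{e6}
\int_{\bQ_p}|x|_p\,|\Psi(x)|^2\,dx<\infty.
\end{equation}
No periodicity is required. Condition (\ref{e6}) will be used in the form
$$
\beta:=\sum_{j\ge0}q^j\int_{|x|_p>q^j}|\Psi|^2\,dx
\le2\int_{\bQ_p}|x|_p\,|\Psi|^2\,dx<\infty.
$$

\begin{theorem}
\label{t3}
Let $\Lambda$ be any transversal and $|a|_p>1$. If $\Psi$ satisfies
{\rm(\ref{e6})} and generates an orthonormal basis for $L^2(\bQ_p)$, then
$|a|_p-1$ divides $r$.
\end{theorem}

\begin{proof}
Let $P$ be the operator of multiplication by $\one_{\bZ_p}$. Let $Q$ be the
orthogonal projection onto the closed span of the functions
$\psi^{(\nu)}_{j,\lambda}$ with $j\ge0$ and $b^j\lambda\in\bZ_p$. There are
$q^j$ such $\lambda$ for each $j$, whence $\|(1-P)Q\|_{HS}^2=\beta$.

The functions $e_B$ with $\widehat e_B=\one_B$, where $B$ runs over the unit
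discs, form an orthonormal basis for the range of $P$. Set
$u^{(\nu)}_j=q^{-j/2}\widehat\psi^{(\nu)}(b^j\cdot)$. If
$b^j\lambda\in\bZ_p$, then $\chi(b^j\lambda\xi)$ is constant on $B$. Together
with Proposition~\ref{p2}, this gives
$$
\|Qe_B\|^2=\sum_{j\ge0}q^j\sum_\nu\Big|\int_Bu^{(\nu)}_j\Big|^2,\qquad
1=\int_B\sigma+\sum_{j\ge0}q^j\sum_\nu\int_B|u^{(\nu)}_j|^2.
$$
By the Plancherel formula,
$$
\sum_B\bigg(\int_B|u^{(\nu)}_j|^2-\Big|\int_Bu^{(\nu)}_j\Big|^2\bigg)
=\int_{|x|_p>q^j}|\psi^{(\nu)}|^2\,dx.
$$
Hence $\|(1-Q)P\|_{HS}^2=\sum_B(1-\|Qe_B\|^2)=\kappa+\beta$.

It remains to repeat the integrality argument of
R.~V.~Kadison~\cite{Kad} and W.~Arveson~\cite{Arv}. Regard $T=QP$ as an
operator from the range of $P$ to the range of $Q$. The positive operators
$1-T^*T$ and $1-TT^*$ have finite traces $\kappa+\beta$ and $\beta$. Their
eigenvalues in $(0,1)$ coincide together with multiplicities. Therefore
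$r/(q-1)=\kappa=\dim\ker T-\dim\ker T^*$ is an integer.
\end{proof}

We do not know whether (\ref{e6}) can be omitted in Theorem~\ref{t3}.
For standard systems, it is the orthogonality that can be omitted.

\begin{theorem}
\label{t4}
If $\Psi$ satisfies {\rm(\ref{e6})} and its standard wavelet system is a
Riesz basis for $L^2(\bQ_p)$, then $p-1$ divides $r$.
\end{theorem}

\begin{proof}
Let $J$ be the set of triples $(\nu,j,\lambda)$. By hypothesis, the operator
$S:\ell^2(J)\to L^2(\bQ_p)$ which takes the coordinate vectors to the
functions $\psi^{(\nu)}_{j,\lambda}$ is an isomorphism. For a disc $B$ of
radius $p^{-n}$, denote by $P_B$ the multiplication by $\one_B$, and by $Q_B$
the coordinate projection onto the triples with $j\ge n$ and
$p^j\lambda\in B$. Let $S_B$ be the operator $P_BSQ_B$ acting from the range
of $Q_B$ to the range of $P_B$.

Every disc has the form $B=p^n(c+\bZ_p)$ with $c\in I_p$, and
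$p^jI_p=I_p+\{0,\dots,p^j-1\}$ for $j\ge0$. Hence the unitary operator
$f\mapsto p^{n/2}f(p^{-n}\cdot-c)$ maps the wavelets selected by $Q_{\bZ_p}$
bijectively onto those selected by $Q_B$. It follows that {\em all the
operators $S_B$ are unitarily equivalent}, and that
\begin{equation}
\label{e7}
\|(1-P_B)SQ_B\|_{HS}^2=\beta\qquad\text{for every disc }B.
\end{equation}

Let us show that $S_B$ is a Fredholm operator. It suffices to take
$B=p^{-1}+\bZ_p$. The number $\|P_BS(1-Q_B)\|_{HS}^2$ is the sum of the
integrals $\int_B|\psi^{(\nu)}_{j,\lambda}|^2$ over the triples not selected
by $Q_B$. For $j\ge0$, each unit disc contains exactly $p^j$ of the points
$p^j\lambda$, so the triples with $j\ge0$ contribute $\beta$. The triples
with $j=-k<0$ contribute
$$
\sum_{k\ge1}\sum_{\lambda\in I_p}\int_{p^kB-\lambda}|\Psi|^2\,dx
\le\int_{\bQ_p}|\Psi|^2\,dx,
$$
because the sets $p^kB$, $k\ge1$, are disjoint subsets of $\bZ_p$. Thus the
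isomorphism $S$ differs from $P_BSQ_B+(1-P_B)S(1-Q_B)$ by a compact operator,
and both diagonal blocks are Fredholm. Denote by $d$ the common index of the
operators $S_B$.

Now split $\bZ_p$ into the discs $D_k=B_{-1}(k)$, $k=0,\dots,p-1$. Then
$$
P_{\bZ_p}=\sum_kP_{D_k},\qquad Q_{\bZ_p}=R+\sum_kQ_{D_k},
$$
where $R$ is the projection onto the $r$ triples $(\nu,0,0)$. By (\ref{e7}),
$P_{D_k}SQ_{D_l}$ is compact for $k\ne l$. So $S_{\bZ_p}$ is a compact
perturbation of the operator which equals $\bigoplus_kS_{D_k}$ on the range
of $\sum_kQ_{D_k}$ and vanishes on the range of $R$. Taking indices, we
arrive at the {\em refinement equation} $d=pd+r$. Hence $r=-(p-1)d$.
\end{proof}

\section{Construction of Riesz bases}
\label{s5}

In this section all wavelet systems are standard. We show that every $r$
becomes possible just below the threshold (\ref{e6}). The sets used are
obtained by the usual iteration for wavelet sets (cf.~\cite{DLS},~\cite{BB}).
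The point is to move parts of $\bZ_p$ by $p^{-n}$, a number which is large in
$\bQ_p$ but small on the real line. Then the Paley--Wiener perturbation
argument applies.

\begin{theorem}
\label{t5}
For every prime $p$, every $r\ge1$ and every $\varepsilon\in(0,1)$ there
exist periodic functions $\psi^{(1)},\dots,\psi^{(r)}$ such that
$|\Psi(x)|\le C\min(1,|x|_p^{-1})$ and their standard wavelet system is a
Riesz basis for $L^2(\bQ_p)$ with bounds $(1-\varepsilon)^2$ and
$(1+\varepsilon)^2$.
\end{theorem}

\begin{proof}
Choose $n\ge1$ such that $2\pi p^{-n}\le\varepsilon$ and
$(p-1)p^{n-1}\ge r$. Let $\Omega_2,\dots,\Omega_r$ be distinct unit discs in
$S_n$, different from $p^{-n}+\bZ_p$. Set
$$
\tau(\xi)=1+p^n\xi,\qquad
A_0=p\bZ_p\cup\bigcup_{\nu=2}^rp^n\Omega_\nu,\qquad
A=\bigcup_{k\ge0}\tau^k(A_0),
$$
$$
\Omega_1=(\bZ_p\setminus A)\cup(p^{-n}+A),
$$
and define $\widehat\psi^{(\nu)}=\one_{\Omega_\nu}$, $\nu=1,\dots,r$. These
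functions are $p^n$-periodic.

The map $\tau$ is injective, and $\tau(\bZ_p)$ does not meet $A_0$. So the
sets $\tau^k(A_0)$ are disjoint, and $A$ is the disjoint union of $A_0$ and
$\tau(A)=p^n(p^{-n}+A)$. Therefore the sets
$$
\bZ_p\setminus A,\quad p^n(p^{-n}+A),\quad p^n\Omega_2,\ \dots,\ p^n\Omega_r
$$
partition $S_0$, and the sets $p^j\Omega_\nu$ partition
$\bQ_p\setminus\{0\}$. Hence it suffices to check that for each $\nu$ the
functions $\chi(\lambda\xi)$, $\lambda\in I_p$, form a Riesz basis for
$L^2(\Omega_\nu)$ with the stated bounds. For $\nu\ge2$ they form an
orthonormal basis.

Identify $L^2(\Omega_1)$ with $L^2(\bZ_p)$ by moving $p^{-n}+A$ back to $A$.
Then $\chi(\lambda\xi)$ turns into
$$
\chi(\lambda\xi)+\big(\chi(\lambda p^{-n})-1\big)\chi(\lambda\xi)\one_A(\xi).
$$
Here $\lambda p^{-n}\in I_p$, and as a real number it lies in $[0,p^{-n})$.
So $|\chi(\lambda p^{-n})-1|\le\varepsilon$. The synthesis operator of our
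system is thus $U+\one_AUD$, where $U:\ell^2(I_p)\to L^2(\bZ_p)$ is unitary
and $D$ is a diagonal operator of norm at most $\varepsilon$. It is
invertible, and it multiplies the norm of each vector by a factor between
$1-\varepsilon$ and $1+\varepsilon$.

Finally, $A$ is a disjoint union of discs of radii $p^{-l}$, $l\ge1$, with at
most $r$ discs of each radius. The inverse Fourier transform of the
characteristic function of such a disc has modulus $p^{-l}\one_{B_l(0)}$.
Since $\one_{\Omega_1}=\one_{\bZ_p}-\one_A+\one_{p^{-n}+A}$, we have
$$
|\psi^{(1)}(x)|\le\one_{\bZ_p}(x)+2r\sum_{l\ge1}p^{-l}\one_{B_l(0)}(x)
\le C\min(1,|x|_p^{-1}).
$$
The other generators are bounded and supported in $\bZ_p$.
\end{proof}

So the theorem of Evdokimov and Skopina on the number of periodic generators
fails for Riesz bases, however close their bounds are to $1$. Combining the
last two theorems, we obtain a sharp result of Balian--Low type.

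\begin{corollary}
\label{c1}
Let $r\ge1$ and $s\ge0$. A standard wavelet Riesz basis for $L^2(\bQ_p)$ with
$r$ generators such that $\int|x|_p^s\,|\Psi(x)|^2\,dx<\infty$ exists if and
only if $s<1$ or $p-1$ divides $r$.
\end{corollary}

\begin{proof}
Necessity is Theorem~\ref{t4}. For $s<1$ we use Theorem~\ref{t5}, since
$\int_{|x|_p>1}|x|_p^{s-2}\,dx<\infty$. Now let $p-1$ divide $r$. The sphere
$S_0$ consists of $p-1$ discs, and splitting one disc into $p$ parts increases
their number by $p-1$. Hence $S_0$ can be partitioned into $r$ discs. Multiply
each of them by a power of $p$ so as to obtain a unit disc $\Omega_\nu$, and
set $\widehat\psi^{(\nu)}=\one_{\Omega_\nu}$. These test functions generate an
orthonormal basis.
\end{proof}

\begin{example}
Let $p=3$, $r=1$ and $n=2$ in the proof of Theorem~\ref{t5}. Then $A$ is the
union of the discs $B_{-2k-1}\big((9^k-1)/8\big)$, $k\ge0$, and
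$$
\psi(x)=\one_{\bZ_3}(x)+\Big(\chi\Big(-\frac x9\Big)-1\Big)
\sum_{k=0}^\infty3^{-2k-1}\,\chi\Big(-\frac{9^k-1}8\,x\Big)
\one_{B_{2k+1}(0)}(x).
$$
The functions $3^{j/2}\psi(3^{-j}x-\lambda)$, $j\in\bZ$, $\lambda\in I_3$,
form a Riesz basis for $L^2(\bQ_3)$ with bounds $(1\pm2\pi/9)^2$. By
Theorem~\ref{t1}, no other choice of the generator or of the transversal makes
such a system an orthonormal basis. By Theorem~\ref{t4}, no single generator
with decay $O(|x|_3^{-1-\delta})$, $\delta>0$, gives a standard Riesz basis.
\end{example}

\begin{thebibliography}{99}

\bibitem{AES1}
S.~Albeverio, S.~Evdokimov, M.~Skopina,
\textit{$p$-Adic nonorthogonal wavelet bases},
Proc. Steklov Inst. Math. \textbf{265} (2009), 1--12.

\bibitem{AES2}
S.~Albeverio, S.~Evdokimov, M.~Skopina,
\textit{$p$-Adic multiresolution analysis and wavelet frames},
J. Fourier Anal. Appl. \textbf{16} (2010), 693--714.

\bibitem{Arv}
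W.~Arveson,
\textit{Diagonals of normal operators with finite spectrum},
Proc. Natl. Acad. Sci. USA \textbf{104} (2007), 1152--1158.

\bibitem{Aus}
P.~Auscher,
\textit{Solution of two problems on wavelets},
J. Geom. Anal. \textbf{5} (1995), 181--236.

\bibitem{BB}
J.J.~Benedetto, R.L.~Benedetto,
\textit{A wavelet theory for local fields and related groups},
J. Geom. Anal. \textbf{14} (2004), 423--456.

\bibitem{DLS}
X.~Dai, D.R.~Larson, D.M.~Speegle,
\textit{Wavelet sets in ${\mathbb R}^n$},
J. Fourier Anal. Appl. \textbf{3} (1997), 451--456.

\bibitem{ES}
S.~Evdokimov, M.~Skopina,
\textit{On orthogonal $p$-adic wavelet bases},
J. Math. Anal. Appl. \textbf{424} (2015), 952--965; arXiv:1312.7009.

\bibitem{FFLS}
A.~Fan, S.~Fan, L.~Liao, R.~Shi,
\textit{Fuglede's conjecture holds in $\bQ_p$},
Math. Ann. \textbf{375} (2019), 315--341.

\bibitem{Kad}
R.V.~Kadison,
\textit{The Pythagorean theorem: II. The infinite discrete case},
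Proc. Natl. Acad. Sci. USA \textbf{99} (2002), 5217--5222.

\bibitem{KSS}
A.Yu.~Khrennikov, V.M.~Shelkovich, M.~Skopina,
\textit{$p$-Adic refinable functions and MRA-based wavelets},
J. Approx. Theory \textbf{161} (2009), 226--238; arXiv:0711.2820.

\bibitem{Koz}
S.V.~Kozyrev,
\textit{Wavelet analysis as a $p$-adic spectral analysis},
Izv. Ross. Akad. Nauk Ser. Mat. \textbf{66}, no.~2 (2002), 149--158.

\bibitem{Lem}
P.G.~Lemari\'e-Rieusset,
\textit{Existence de ``fonction-p\`ere'' pour les ondelettes \`a support compact},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{314} (1992), 17--19.

\bibitem{Rud}
W.~Rudin,
\textit{Fourier analysis on groups}.
Interscience, New York, 1962.

\bibitem{VVZ}
V.S.~Vladimirov, I.V.~Volovich, E.I.~Zelenov,
\textit{$p$-Adic analysis and mathematical physics}.
World Scientific, Singapore, 1994.

\end{thebibliography}

\end{document}
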